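\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}

\numberwithin{equation}{section}

\newtheorem{hyp}{Assumption}
\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{remark}[teo]{Remark}

\def\bx{\mathbf{x}}
\def\be{\mathbf{e}}
\def\lag{\mathcal{L}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\Oc{\mathcal{O}}
\def\Pc{\mathcal{P}}
\def\Sc{\mathcal{S}}

\title{A short proof of the asymptotic stability of synchronous orbits
for an elastic sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a stiff elastic sphere orbiting a point mass, in the
quadrupole approximation. Bambusi and Haus proved that its synchronous
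circular orbit is asymptotically stable if every deformation dissipates
energy. Most of their work goes into coordinates built on the principal
axes of inertia, which are singular at the undeformed sphere. We give a
proof that needs no such coordinates. In the rotating frame, and modulo
relabelling of the material points, the effective potential is strictly
convex near the sphere. Conservation of circulation then shows that its
minima are the only nearby motions which dissipate nothing.
\end{abstract}

\section{Introduction}

The subject of this paper is tidal locking. An elastic satellite is
deformed by the planet it orbits, and internal friction is expected to
drive it to a circular orbit on which it keeps one face turned to the
planet.

The classical theory, due to Darwin \cite{darwin} and developed by Kaula
\cite{kaula} among others, replaces the internal degrees of freedom by an
effective force. Bambusi and Haus \cite{BH} treated the coupled system
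rigorously. They proved that the synchronous orbit of a stiff sphere with
finitely many elastic modes is asymptotically stable, for planar motions
and in the quadrupole approximation (see also the thesis \cite{haus}).
Later, in \cite{HB}, they showed that in the exact Newtonian field the
nondissipating motions are relative equilibria, and deduced a description
of all possible final behaviors. That paper uses third derivatives of the
exact potential and assumes that relative equilibria are isolated. It does
not establish Lyapunov stability.

Our aim is a shorter proof of the theorem of \cite{BH}. The original one
takes the principal moments and axes of inertia as coordinates. It requires
a 24-fold covering of the configuration space, a normal form for the
elastic energy, information on the coefficients of the kinetic energy, and
the explicit reduced Lagrangian. None of these will be needed.

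The proof rests on one observation: rotating the undeformed sphere in
space is the same as relabelling its points. Relabelling is a symmetry of
the whole system, tidal potential included. If we divide by it, rather than
by the rotations of the body, the minimum of the elastic energy becomes a
single nondegenerate point, and the tide is a regular perturbation. The
synchronous orbit is then the minimum of a strictly convex function, and
its shape is found by comparing it with its rotated copies. The same
symmetry gives a conserved quantity, the circulation, which forces a rigid
motion to have constant spin. Such a motion feels no torque, so it is
synchronous.

The model, the two actions of the rotation group, and the plan of combining
an energy minimum with LaSalle's principle \cite{lasalle} come from
\cite{BH}. The effective potential goes back to Routh \cite{routh}. The
circulation is familiar from the theory of fluid ellipsoids \cite{chandra},
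and our use of it is an intrinsic form of the comparison of two Lagrange
equations made in \cite[Section 5]{BH}. No result of \cite{BH} or \cite{HB}
is used in the proof.

Sections \ref{s.conf} and \ref{s.kin} describe the model, and Sections
\ref{s.cons} and \ref{s.diss} contain the proof. Subsection \ref{s.dict}
checks that our statement includes that of \cite{BH}.

\section{The configuration space}\label{s.conf}

\subsection{The rotating frame}

The material space is a ball $\Omega$ centered at the origin, with a radial
density $\rho>0$ and total mass $m$. We set
$\langle a,b\rangle=\int_\Omega\rho\,a\cdot b\,d^3\bx$ and
$\|a\|^2=\langle a,a\rangle$, and we write $\Gamma_\theta$ for the rotation
by $\theta$ about $\be_3$.

The planet has mass $M$ and sits at the origin. The center of mass of the
satellite moves in the plane orthogonal to $\be_3$, with polar coordinates
$(R,\psi)$. We write the position of the material point $\bx$ as
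\[
\Gamma_\psi\bigl(R\be_1+u(\bx)\bigr)\ ,\qquad
\int_\Omega\rho\,u\,d^3\bx=0\ .
\]
Thus $u$ is the configuration seen from the frame that rotates with the
line of centres. As in \cite{BH}, $u$ varies in a finite-dimensional smooth
manifold $\C$ of maps, which contains the sphere $u_0(\bx)=\bx$. The matrix
of inertia $I(u)$ has entries
$I_{ij}=\langle\be_i\times u,\be_j\times u\rangle$, and
$I(u_0)=I_0\,\mathrm{Id}$.

\begin{hyp}\label{h.indep}
The differentials $dI_{11},dI_{22},dI_{33}$ are linearly independent
at $u_0$.
\end{hyp}

\subsection{Spherical symmetry}

The group $SO(3)$ acts smoothly on $\C$ by \emph{rotation},
$u\mapsto\Gamma u$, and by \emph{relabelling}, $u\mapsto u\circ\Gamma$. The
two actions commute and preserve $\langle\cdot,\cdot\rangle$. Moreover
\begin{equation}\label{e.I}
I(\Gamma u)=\Gamma I(u)\Gamma^{-1}\ ,\qquad I(u\circ\Gamma)=I(u)\ .
\end{equation}
Their generators about $\be_3$ are the vector fields
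\[
\xi(u)=\be_3\times u\ ,\qquad
\eta(u)=\frac{d}{d\theta}\Big|_{\theta=0}u\circ\Gamma_\theta\ .
\]
One has $\|\xi\|^2=I_{33}$, and differentiation of \eqref{e.I} gives
\begin{equation}\label{e.dI}
dI_{22}(\xi)=-dI_{11}(\xi)=2I_{12}\ ,\qquad dI_{33}(\xi)=0\ ,\qquad
dI_{12}(\xi)=I_{11}-I_{22}\ .
\end{equation}

Since $\Gamma u_0=u_0\circ\Gamma$, the sphere has the same orbit $\Oc$
under both actions, and $\xi(u_0)=\eta(u_0)$. Fix any small disc
$\Sigma\subset\C$ of codimension three through $u_0$, transversal to $\Oc$.
By the inverse function theorem and the compactness of $SO(3)$, the map
\begin{equation}\label{e.slice}
\Sigma\times SO(3)\ni(s,g)\mapsto s\circ g
\end{equation}
is a diffeomorphism onto a neighborhood of $\Oc$.

\section{Kinematics}\label{s.kin}

\subsection{Potential energy}

\begin{hyp}\label{h.el}
The elastic energy, self-gravitation included, is $V_0/\varepsilon$. The
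function $V_0$ is smooth on $\C$ and invariant under both actions. It has a
minimum at $u_0$, with positive definite Hessian transversally to $\Oc$.
\end{hyp}

To second order in $u$ one has
\[
\frac1{|R\be_1+u|}\simeq\frac1R-\frac{\be_1\cdot u}{R^2}
+\frac{3(\be_1\cdot u)^2-|u|^2}{2R^3}\ .
\]
Integrating against $-GM\rho$, we find that in the quadrupole approximation
the total potential energy is
\begin{equation}\label{e.V}
V(R,u)=-\frac{GMm}{R}+\frac{\kappa}{R^3}\,(2I_{11}-I_{22}-I_{33})
+\frac{V_0(u)}{\varepsilon}\ ,
\end{equation}
with $\kappa=GM/2$. We allow any $\kappa>0$, so as to cover also the value
$\kappa=GM$ that appears in \cite{BH}.

\subsection{Planar restriction}

In \cite{BH} the motion is confined to a family of planar configurations.
Only the following properties of that family matter.

\begin{defi}\label{d.P}
A \emph{planar constraint} is a submanifold $\Pc\subset\C$ such that
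\begin{itemize}
\item[(i)] $\Pc$ is invariant under $u\mapsto u\circ\Gamma_\theta$, and
$\xi$ is tangent to $\Pc$;
\item[(ii)] the only vectors of $T_u\Pc$ tangent to the orbit
$u\circ SO(3)$ are the multiples of $\eta(u)$.
\end{itemize}
\end{defi}

We write $y=(R,u)\in(0,\infty)\times\Pc$. A velocity $\dot y$ is called
\emph{rigid} if $\dot u$ is a multiple of $\xi(u)$.

\subsection{Kinetic energy}

The kinetic energy and the Lagrangian are
\[
T=\frac m2\bigl(\dot R^2+R^2\dot\psi^2\bigr)
+\frac12\|\dot u+\dot\psi\,\xi\|^2\ ,\qquad \lag=T-V\ .
\]

\section{Conservative dynamics}\label{s.cons}

The angle $\psi$ is cyclic. We fix the value of the angular momentum
\begin{equation}\label{e.p}
p=\frac{\partial\lag}{\partial\dot\psi}
=(mR^2+I_{33})\dot\psi+\langle\dot u,\xi\rangle\ ,
\end{equation}
which determines $\dot\psi$ as a function of $(y,\dot y)$. Completing the
square in $\dot\psi$, we write the energy as
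\begin{equation}\label{e.E}
E=T+V=T_2(y,\dot y)+W(y)\ ,\qquad W:=\frac{p^2}{2(mR^2+I_{33})}+V\ .
\end{equation}
Here $T_2$ is the minimum of $T$ over $\dot\psi$, so it is a positive
definite quadratic form in $\dot y$. The effective potential $W$ is defined
on the whole of $(0,\infty)\times\C$ and is invariant under relabelling.

Set $U:=W-V_0/\varepsilon$, and let $R_0$ be a nondegenerate minimum of
\[
U(R,u_0)=\frac{p^2}{2(mR^2+I_0)}-\frac{GMm}{R}\ .
\]
The existence of $R_0$ implies $p\neq0$.

\begin{lemma}\label{l.min}
There is a ball $B\subset(0,\infty)\times\Sigma$ centered at $(R_0,u_0)$
such that, for all small $\varepsilon$:
\begin{itemize}
\item[(1)] $W|_B$ has exactly one critical point $(\bar R,\bar u)$. It is a
nondegenerate minimum, and $(\bar R,\bar u)=(R_0,u_0)+O(\varepsilon)$.
\item[(2)] $I(\bar u)$ is diagonal, and
$I_{11}(\bar u)<I_{22}(\bar u)<I_{33}(\bar u)$.
\end{itemize}
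\end{lemma}

\begin{proof}
(1) Use coordinates $s$ on $\Sigma$, and choose $B$ so that
$\partial_R^2U>0$ and $\partial_s^2V_0>0$ on its closure. For small
$\varepsilon$, the Hessian
\[
\begin{pmatrix}\partial_R^2U&O(1)\\
O(1)&\varepsilon^{-1}\partial_s^2V_0+O(1)\end{pmatrix}
\]
of $W$ is positive definite throughout $B$. Hence $W|_B$ is strictly
convex, and it remains to find a critical point. The equations are
$\partial_RU=0$ and $\partial_sV_0+\varepsilon\,\partial_sU=0$. At
$\varepsilon=0$ they have the solution $(R_0,u_0)$, where their Jacobian is
block triangular and invertible. The implicit function theorem gives (1).

(2) For a rotation $\Gamma$, set
$\Delta(u):=W(\bar R,\Gamma u)-W(\bar R,u)$. The configuration
$\Gamma\bar u$ is $O(\varepsilon)$-close to $\Oc$, so by \eqref{e.slice} it
equals $s\circ g$ with $(\bar R,s)\in B$. Therefore
$\Delta(\bar u)=W(\bar R,s)-W(\bar R,\bar u)\geq0$. If equality holds, then
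$s=\bar u$. In that case $I(\Gamma\bar u)=I(\bar u)$, and both terms of
$\Delta$ have a local minimum at $\bar u$, so that $d\Delta(\bar u)=0$.

A half turn about a coordinate axis does not change the diagonal entries
of $I$, so it gives $\Delta\equiv0$. Thus $I(\bar u)$ commutes with these
half turns, and is diagonal. The quarter turns about $\be_3$ and $\be_1$
exchange two diagonal entries, and give respectively
\[
\Delta=\frac{3\kappa}{\bar R^3}\,(I_{22}-I_{11})\ ,\qquad
\Delta=\frac{p^2}{2(m\bar R^2+I_{22})}-\frac{p^2}{2(m\bar R^2+I_{33})}\ .
\]
In both cases $d\Delta(\bar u)\neq0$ by Assumption \ref{h.indep}. Hence
$\Delta(\bar u)>0$, and these are the two inequalities.
\end{proof}

From now on $\Pc$ is any planar constraint containing $\bar u$, and $W$ is
restricted to $(0,\infty)\times\Pc$. Define the circle
\[
\M:=\bigl\{(\bar R,\bar u\circ\Gamma_\theta)\ :\
\theta\in\mathbb{R}/2\pi\mathbb{Z}\bigr\}\ ,
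\]
and let $\bar W$ be the value of $W$ on it. The points of $\M$, with zero
velocity $\dot y$, are the synchronous orbits: the satellite moves on a
circle with its long axis pointing to the planet.

\begin{coro}\label{c.N}
For small $\varepsilon$, the circle $\M$ has a compact neighborhood $\N$ in
$(0,\infty)\times\Pc$ such that
\begin{itemize}
\item[(a)] $W>\bar W$ and $dW\neq0$ on $\N\setminus\M$;
\item[(b)] $I_{11}<I_{22}$ and $\langle\xi,\eta\rangle>0$ on $\N$.
\end{itemize}
\end{coro}

\begin{proof}
By Lemma \ref{l.min}(1) and \eqref{e.slice}, the unconstrained Hessian of
$W$ at $(\bar R,\bar u)$ is nonnegative, and its kernel is the tangent
space to $\bar u\circ SO(3)$. By Definition \ref{d.P}(ii), the constrained
Hessian is then positive definite transversally to $\M$. This gives (a)
near $(\bar R,\bar u)$. There (b) also holds, by Lemma \ref{l.min}(2) and
because $\langle\xi,\eta\rangle=I_0$ at $u_0$. Both properties are
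invariant under $u\mapsto u\circ\Gamma_\theta$, so they hold near all
of $\M$.
\end{proof}

\section{Dissipative dynamics}\label{s.diss}

\subsection{Asymptotic stability}

We now add a friction force to the equations for $y$:
\begin{equation}\label{e.diss}
\frac{d}{dt}\frac{\partial\lag}{\partial\dot y}
-\frac{\partial\lag}{\partial y}=-f(y,\dot y)\ .
\end{equation}
The equation for $\psi$ is unchanged, so $\dot\psi$ is still given by
\eqref{e.p} with $p$ fixed. Since $T$ is positive definite, the system can
be solved for $\ddot y$. Along its solutions, $\dot E=-f\cdot\dot y$.

\begin{hyp}\label{h.f}
The force $f$ is continuous. It vanishes if $\dot y$ is rigid, and
$f\cdot\dot y>0$ otherwise.
\end{hyp}

\begin{teo}\label{t.main}
Under Assumptions \ref{h.indep}--\ref{h.f}, and for $\varepsilon$ small
enough, the set of equilibria $\M\times\{0\}$ is asymptotically stable for
\eqref{e.diss}. That is, solutions starting close enough to it exist for
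all $t\geq0$, remain as close to it as we wish, and tend to it as
$t\to+\infty$.
\end{teo}

We first determine the motions that dissipate nothing.

\begin{lemma}\label{l.rigid}
If a solution of \eqref{e.diss} stays in $\N$ and has constant energy on a
time interval, then on that interval it is at rest at a point of $\M$.
\end{lemma}

\begin{proof}
By Assumption \ref{h.f}, the velocity is rigid and $f=0$. Hence
$\dot u+\dot\psi\,\xi=\omega\xi$, where $\omega(t)$ is the spin. The
functions $I_{33}$ and $\langle\xi,\eta\rangle$ are invariant under
$u\mapsto\Gamma_\theta u$, so they are constant in time.

The flows of $\eta$ and $\xi$ preserve $T$. Noether's identity for these
two fields, together with \eqref{e.dI} and \eqref{e.V}, gives
\[
\frac{d}{dt}\bigl(\omega\langle\xi,\eta\rangle\bigr)=-dV(\eta)=0\ ,\qquad
\frac{d}{dt}\bigl(\omega I_{33}\bigr)=-dV(\xi)=\frac{6\kappa}{R^3}I_{12}\ .
\]
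The first equation is the conservation of circulation. Since
$\langle\xi,\eta\rangle>0$, it shows that $\omega$ is constant. The second
then gives $I_{12}\equiv0$, and so by \eqref{e.dI}
\[
0=dI_{12}(\dot u)=(\omega-\dot\psi)(I_{11}-I_{22})\ .
\]
Thus $\dot\psi=\omega$ and $\dot u=0$. Now \eqref{e.p} reads
$(mR^2+I_{33})\,\omega=p\neq0$, so $R$ is constant too. For constant $y$,
equation \eqref{e.diss} becomes
\[
0=dV-\tfrac12\dot\psi^2\,d(mR^2+I_{33})=dW\ .
\]
Therefore $y\in\M$, by Corollary \ref{c.N}(a).
\end{proof}

What remains is LaSalle's argument. We write it out because $f$ is only
continuous, so that solutions need not be unique.

\begin{proof}[Proof of Theorem \ref{t.main}]
For $0<\delta<\min_{\partial\N}W-\bar W$, let
\[
K_\delta:=\{(y,\dot y)\ :\ y\in\N,\ E\leq\bar W+\delta\}\ .
\]
By \eqref{e.E} and Corollary \ref{c.N}(a), these are compact neighborhoods
of $\M\times\{0\}$ which shrink to it as $\delta\to0$. The energy does not
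increase, so a solution starting in $K_\delta$ cannot reach $\partial\N$.
It therefore stays in $K_\delta$ and exists for all $t\geq0$. This proves
stability.

Along such a solution $E$ decreases to a limit $E_\infty$. The translates
$(y,\dot y)(n+t)$, $0\leq t\leq1$, lie in $K_\delta$ and have uniformly
bounded derivatives. By the Arzel\`a--Ascoli theorem a subsequence
converges uniformly. The limit solves the integral form of the equations
and has constant energy $E_\infty$. Lemma \ref{l.rigid} gives
$E_\infty=\bar W$. Hence the original solution eventually enters every
$K_{\delta'}$, that is, it tends to $\M\times\{0\}$.
\end{proof}

\subsection{The statement of Bambusi and Haus}\label{s.dict}

We check that Theorem \ref{t.main} contains \cite[Theorem 5.2]{BH}. In that
paper one considers $\D=\{u\in\C: I(u)\text{ is diagonal}\}$ and chooses an
arbitrary local section $\Sc\subset\D$ through $u_0$, with
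$T_{u_0}\D=T_{u_0}\Sc\oplus T_{u_0}\Oc$. The points $w$ of $\Sc$ have
coordinates $(J,z)$, where $J_i=I_{ii}-I_0$. In the rotating frame, the
planar configurations of \cite{BH} are
\begin{equation}\label{e.BH}
u=\Gamma_\gamma\,w\circ\Gamma_{-\beta}\ ,\qquad
\gamma=\chi+\beta\ ,\quad w\in\Sc\ .
\end{equation}
We choose the disc $\Sigma$ so that it contains $\Sc$.

\medskip\noindent\emph{The hypotheses.}
Assumption \ref{h.indep} holds because the $J_i$ are assumed independent
on $\D$. The nondegeneracy in Assumption \ref{h.el} is formulated in
\cite{BH} along $\Sc$, and this suffices. Indeed, the maps
$u\mapsto\Gamma u\circ\Gamma^{-1}$ fix $u_0$, preserve $V_0$ and $\Oc$, and
conjugate $I$. The range of $dI(u_0)$ contains the diagonal matrices and is
invariant under conjugation, so it contains all symmetric matrices. Hence
$T_{u_0}\D$ consists of the vectors $a$ with $dI(a)$ diagonal. By the
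spectral theorem, any vector of $T_{u_0}\C$ is carried into
$T_{u_0}\Sc\oplus T_{u_0}\Oc$ by one of those maps. So the Hessian of $V_0$
is positive on every vector not tangent to $\Oc$.

\medskip\noindent\emph{The constraint.}
Since $\bar u\in\D$ is close to $u_0$, it is a relabelling of a point of
$\Sc\subset\Sigma$. By \eqref{e.slice} it is that point, so
$\bar u\in\Sc$. Let $\Pc$ be the set of configurations \eqref{e.BH} with
$w$ near $\bar u$, $\gamma$ near $0$ and $\beta$ arbitrary. Since
$J_1<J_2$, the matrix $I(u)$ determines $\gamma$. Then \eqref{e.slice}
determines $w$ and $\beta$, all continuously in $u$.

By symmetry it is enough to examine tangent vectors at $\gamma=\beta=0$,
where they have the form $\dot\gamma\,\xi+\dot w-\dot\beta\,\eta$. If such
a vector is tangent to the relabelling orbit, then $dI_{12}$ vanishes on
it, and $\dot\gamma=0$ by \eqref{e.dI}. Then $\dot w=0$ by
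\eqref{e.slice}, so the vector is $-\dot\beta\,\eta$. This shows both that
\eqref{e.BH} is an embedding and that Definition \ref{d.P}(ii) holds.
Property (i) is clear from \eqref{e.BH}.

\medskip\noindent\emph{The equations.}
On $\Pc$ one has
\[
2I_{11}-I_{22}-I_{33}=-J_1+2J_2-J_3+3(J_1-J_2)\cos^2\gamma\ .
\]
So $\lag$ is the Lagrangian of \cite{BH}, and $W$ is the function called
$\tilde V$ there. Equations \eqref{e.p} and \eqref{e.diss} are equivalent
to their Routh reduction, which is system (5.1) of \cite{BH}. Rigid
velocities are those with $\dot y^e=0$, where $y^e=(\beta,J,z)$. Thus
Assumption \ref{h.f} is contained in Assumptions 7 and 8 and Remark 5.1 of
\cite{BH}.

Finally, the proof of Lemma \ref{l.min}(1), with $\Sc$ in place of
$\Sigma$, shows that $(\bar R,\bar u)$ is the only critical point of
$W|_{\gamma=0}$ near $(R_0,u_0)$. Hence
$\M=\{R=\bar R,\ w=\bar u,\ \chi+\beta=0\}$ is the resonance manifold of
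\cite{BH}. By Lemma \ref{l.min}(2) it lies in the region where the three
moments of inertia are distinct, as required there.

\begin{remark}
In \cite{BH} the vanishing of $f$ on rigid velocities is stated in Remark
5.1, as a consequence of the sign condition, and is used in the proof. It
does follow when $f$ has no $R$ and $\chi$ components, as that remark also
asserts: apply the sign condition with $\dot y^e=ta$ and let $t\to0^\pm$.
We have made it an explicit hypothesis because the sign condition alone
allows gyroscopic forces, for which the theorem can fail (Appendix
\ref{s.app}).
\end{remark}

\appendix
\section{Gyroscopic forces}\label{s.app}

This appendix is not needed for the proof. We construct a continuous $f$
with $f\cdot\dot y=|\dot y^e|^2$ for which $\M$ is not attracting.

Use the coordinates $(R,\chi,y^e)$, and freeze $y^e$ at its value at a
point of $\M$. Then $W$ has a nondegenerate minimum in the $(R,\chi)$
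plane. Take a sequence of closed level curves shrinking to this minimum.
Travel along each of them with constant $T_2>0$, so small that velocities
and accelerations tend to zero along the sequence. Each of these periodic
motions has constant energy. It therefore solves \eqref{e.diss} with a
force $F$ such that $F\cdot\dot y=0$, and these forces tend to zero.

Set $F=0$ on $\{\dot y=0\}$, and extend $F$ continuously to the phase space
by Tietze's theorem. Define
\[
f:=F-\frac{F\cdot\dot y}{|\dot y|^2}\,\dot y+(0,0,\dot y^e)\ ,
\]
with $f=0$ where $\dot y=0$. Then $f$ is continuous,
$f\cdot\dot y=|\dot y^e|^2$, and $f=F$ along the periodic motions. These
are thus solutions which start arbitrarily close to $\M\times\{0\}$ and do
not tend to it.

\begin{thebibliography}{9}

\bibitem{BH} D.~Bambusi, E.~Haus, \emph{Asymptotic stability of synchronous
orbits for a gravitating elastic sphere}, arXiv:1012.4974. Statements are
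numbered as in the version dated 2 April 2012. Published, with
``viscoelastic'' in the title, in Celestial Mech. Dynam. Astronom.
\textbf{114} (2012), 255--277.

\bibitem{chandra} S.~Chandrasekhar, \emph{Ellipsoidal Figures of
Equilibrium}, Yale University Press, 1969.

\bibitem{darwin} G.~H.~Darwin, \emph{On the secular changes in the elements
of the orbit of a satellite revolving about a tidally distorted planet},
Phil. Trans. Roy. Soc. London \textbf{171} (1880), 713--891.

\bibitem{haus} E.~Haus, \emph{Dynamics of an elastic satellite with
internal friction}, Ph.D. thesis, Universit\`a degli Studi di Milano.

\bibitem{HB} E.~Haus, D.~Bambusi, \emph{Asymptotic behavior of an elastic
satellite with internal friction}, Math. Phys. Anal. Geom. \textbf{18}
(2015), Art.~14; arXiv:1212.0816.

\bibitem{kaula} W.~M.~Kaula, \emph{Tidal dissipation by solid friction and
the resulting orbital evolution}, Rev. Geophys. \textbf{2} (1964),
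661--685.

\bibitem{lasalle} J.~P.~LaSalle, \emph{The Stability of Dynamical Systems},
SIAM, 1976.

\bibitem{routh} E.~J.~Routh, \emph{A Treatise on the Stability of a Given
State of Motion}, Macmillan, 1877.

\end{thebibliography}

\end{document}
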